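\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Horizontal loops and nonrigid Carnot groups]{Horizontal loops and Sobolev mappings of nonrigid Carnot groups}
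\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleiner, M\"uller and Xie proved that on a nonrigid Carnot group other than $\R^n$ or a real or complex Heisenberg group, nondegenerate Sobolev mappings preserve a coset foliation, up to finitely many automorphisms. We give a short proof which uses neither their pullback theorem nor their analysis of product quotients. It consists in sliding a small horizontal figure eight in a direction that commutes with it, and applying Stokes' theorem. The argument also removes their hypothesis on the sign of the Jacobian, and gives product rigidity for $W^{1,2}$-mappings of $\H_1\times\H_1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Kleiner, M\"uller and Xie \cite{KMX2}, which concerns the partial rigidity of quasiconformal and Sobolev mappings of nonrigid Carnot groups.

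Throughout, $G$ is a Carnot group with graded Lie algebra $\fg=\oplus_jV_j$, dilations $\delta_r$, homogeneous dimension $\nu$ and Carnot--Carath\'eodory distance $d$. We write $\H_n$ and $\H_n^\C$ for the real and complex Heisenberg groups, and $D_Pf$ for the Pansu differential of a mapping $f$.

Following Ottazzi and Warhurst \cite{OW}, one calls $G$ \emph{nonrigid} if its local smooth contact mappings form an infinite dimensional family. The nonsmooth mappings of such groups are nevertheless strongly constrained. Xie \cite{Xie2} showed that their global quasiconformal homeomorphisms are bilipschitz, except possibly for $\R^n$ and for certain quotients of products of real or complex Heisenberg groups. In these quotients, a graded automorphism may permute the factors. Since $D_Pf(x)$ is only measurable in $x$, the permutation it induces might vary from point to point. This was ruled out for products in \cite{KMX1} and for the quotients in \cite{KMX2}, leading to the following result.

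\begin{theorem}[Kleiner--M\"uller--Xie]\label{thm_main}
Let $G$ be a nonrigid Carnot group which is not isomorphic to any $\R^n$, $\H_n$ or $\H_n^\C$. Then there exist
\begin{itemize}
\item a subspace $\{0\}\subsetneq W\subsetneq V_1$ that commutes with $V_j$ for every $j\geq2$, and generates the Lie algebra of a closed subgroup $\{e\}\subsetneq H\subsetneq G$,
\item a finite set $A$ of graded automorphisms, and a constant $K$,
\end{itemize}
for which the following holds. If $p>\nu$ and $f:B(x,r)\to G$ is a $W^{1,p}_{\loc}$-mapping with $\det D_Pf\neq0$ almost everywhere, then there is $\Phi\in A$ such that $\Phi\circ f$ preserves the coset foliation of $H$ on $B(x,r/K)$. This applies in particular to quasiconformal homeomorphisms.
\end{theorem}

See Definition~\ref{def_preserve} for the terminology. The statement is slightly stronger than the one in \cite{KMX2}, where $\det D_Pf$ must be almost everywhere positive or almost everywhere negative. In that paper the theorem is used to prove Xie's quasisymmetric rigidity conjecture for nonrigid groups. That deduction is a separate matter, and we do not revisit it.

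To our knowledge the proof in \cite{KMX2} has remained the only one. It rests on the pullback theorem of \cite{KMX1}, later refined in \cite{KMX3}. After classifying the quotients and splitting them into conformal pieces, it treats three cases with three different families of differential forms, and invokes product rigidity to reassemble the pieces. We replace all of this by one statement about vector valued functions.

\begin{theorem}\label{thm_permutation}
Suppose that $G$ has step at most $2$, and that
$$
V_1=W_1\oplus\dots\oplus W_n,\qquad \dim W_i\geq2,\qquad [W_i,W_k]=\{0\}\ \text{ for } i\neq k.
$$
Let $U\subset G$ be open and connected, and let $u\in W^{1,2}_{\loc}(U;V_1)$. Assume that for a.e.\ $x$ there is a permutation $\sigma_x$ such that the horizontal derivative $Du(x)$ maps each $W_i$ isomorphically onto $W_{\sigma_x(i)}$. Then $\sigma_x$ is almost everywhere constant.
\end{theorem}

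For abelian $G$ and two summands this is the splitting theorem of Kleiner, M\"uller, Sz\'ekelyhidi and Xie \cite{KMSX2}. Already in that case, neither the exponent $2$ nor the bound $\dim W_i\geq2$ can be lowered \cite{KMSX1,KMSX2}. Theorem~\ref{thm_permutation} also has the following by-product.

\begin{corollary}\label{cor_product}
Let $U_1,U_2\subset\H_1$ be open and connected, and let $f:U_1\times U_2\to\H_1\times\H_1$ be a $W^{1,2}_{\loc}$-mapping whose approximate Pansu differential is invertible a.e. Then, after possibly exchanging the factors of the target, $f(x_1,x_2)=(f_1(x_1),f_2(x_2))$ a.e.
\end{corollary}

This was known for $W^{1,p}_{\loc}$-mappings with $p\geq3$ \cite{KMX3}, and the range $p<3$ is listed as open in \cite{KMSX2}. We do not address $p<2$.

The proof of Theorem~\ref{thm_main} has three steps.
\begin{enumerate}
\item Linear algebra shows that either $V_1$ has a suitable subspace invariant under all graded automorphisms, or it splits as in Theorem~\ref{thm_permutation} into summands which they permute. This is a shortened version of arguments in \cite{Xie2,KMX2}.
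\item In the second case, Theorem~\ref{thm_permutation} shows that $D_Pf$ induces a single permutation. This is the new step.
\item If $D_Pf$ preserves $W$, then $f$ preserves the cosets of $H$. This integration argument goes back to \cite{Xie1} and was localized in \cite{KMX2}.
\end{enumerate}

In step (2) we follow the image of a small closed horizontal curve as the curve is translated. Currents were used before, together with the pullback theorem, in an argument for product rigidity sketched in \cite[Subsection 7.4]{KMX1}. The idea of testing a loop against $1$-forms, to show that it bounds no surface of rank one, appears in work of Wenger and Young \cite{WY}. The counting argument that ends the proof of Theorem~\ref{thm_permutation} is taken from \cite{KMX2}.

\subsection*{Suggestions for reading}
Section~\ref{sec_reduction} deduces Theorem~\ref{thm_main} from the three steps. The new idea is in Section~\ref{sec_permutation}, which can be read directly after Section~\ref{sec_prelim}. Apart from textbook facts, the proof quotes only Theorems~\ref{thm_ow} and \ref{thm_sobolev}.

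\section{Preliminaries}\label{sec_prelim}

\subsection{Notation and background}

Elements $X\in\fg$ are regarded as left invariant vector fields, so the flow of $X$ is $x\mapsto xe^{tX}$. Velocities of paths in $G$ are identified with elements of $\fg$ by left translation. Haar measure is invariant under both left and right translations. We write $\pi:G\to V_1$ for the abelianization, $\aut(\fg)$ for the group of graded automorphisms, and a superscript $\C$ for complexification.

The following criterion may be taken as the definition of nonrigidity.

\begin{theorem}[{\cite[Theorem 1]{OW}}]\label{thm_ow}
$G$ is nonrigid if and only if some nonzero $X\in V_1^\C$ satisfies $\dim_\C[X,\fg^\C]\leq1$.
\end{theorem}

Let $U\subset G$ be open and let $E$ be a Euclidean space. The space $W^{1,p}_{\loc}(U;E)$ consists of those $v\in L^p_{\loc}(U;E)$ whose distributional derivatives $Xv$, for $X\in V_1$, lie in $L^p_{\loc}$. The \emph{horizontal derivative} $Dv(x):V_1\to E$ is the linear map $X\mapsto Xv(x)$. Mollification on the left, $v_m(x)=\int\rho_m(g)v(gx)\,dg$, commutes with left invariant vector fields. Hence for $p<\infty$ it gives smooth approximations of $v$ in $W^{1,p}_{\loc}$.

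For mappings into $G$ we need only the basic properties of the Sobolev classes. Parts (1)--(3) below can be found in \cite{Vod1,Vod2}, and part (4) in \cite{Pan,HK}; see also \cite[Theorem 2.12]{KMX1}.

\begin{theorem}\label{thm_sobolev}
Let $f:U\to G$ be a $W^{1,p}_{\loc}$-mapping, $p\geq1$.
\begin{enumerate}
\item At a.e.\ point $f$ has an approximate Pansu differential $D_Pf$, which is a graded homomorphism. The function $u=\pi\circ f$ lies in $W^{1,p}_{\loc}(U;V_1)$, and $Du=D_Pf|_{V_1}$ a.e.
\item For each $X\in V_1$, a representative of $f$ is locally absolutely continuous along a.e.\ integral curve of $X$, with velocity $D_Pf(\cdot)X$.
\item If $p>\nu$, then $f$ has a continuous representative, which we always use. It satisfies (2) for every $X$, and it is Pansu differentiable a.e.
\item A quasiconformal homeomorphism between open subsets of $G$ is in $W^{1,p}_{\loc}$ for some $p>\nu$, and its Pansu differential is invertible a.e.
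\end{enumerate}
\end{theorem}

\subsection{Polygons and cosets}

Given a subspace $W\subset V_1$, a \emph{$W$-polygon} is a path $c:[0,1]\to G$ with $c(0)=e$ whose velocity $\dot c$ is piecewise constant with values in $W$. It is \emph{closed} if $c(1)=e$. Its projection $\bar c=\pi\circ c$ is the Euclidean polygon in $W$ with velocity $\dot c$, and its dilate $\delta_\eps c$ is a $W$-polygon with velocity $\eps\dot c$.

If $[W,V_2]=\{0\}$, then $W$ generates the subalgebra $W\oplus[W,W]$, in which $[W,W]$ is central, and
\begin{equation}\label{eq_commutator}
e^Xe^Ye^{-X}e^{-Y}=e^{[X,Y]}\qquad\text{for all } X,Y\in W.
\end{equation}

\begin{lemma}\label{lem_cosets}
Suppose $[W,V_2]=\{0\}$, and let $H=\exp(W\oplus[W,W])$. There is a constant $K$ with the following property. If $p>\nu$ and $f:B(x,r)\to G$ is a $W^{1,p}_{\loc}$-mapping with $D_Pf(W)\subset W$ a.e., then $f(y)H=f(y')H$ for all $y,y'\in B(x,r/K)$ with $yH=y'H$.
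\end{lemma}

\begin{proof}
Let $q:G\to G/H$ be the projection, and let $X\in W$. Along a.e.\ integral curve of $X$, the mapping $f$ is locally absolutely continuous with velocity in $W$, so $q\circ f$ is locally constant. By continuity, $q\circ f$ is constant on every segment of an integral curve of $X$ in $B(x,r)$. It is therefore constant on every left translate of a $W$-polygon that lies in $B(x,r)$.

Choose $X_l,Y_l\in W$ whose brackets $[X_l,Y_l]$ form a basis of $[W,W]$. By \eqref{eq_commutator}, each $h\in H$ can be written as
$$
h=\exp\Big(X+\sum_la_l[X_l,Y_l]\Big)=e^X\prod_l e^{a_lX_l}e^{Y_l}e^{-a_lX_l}e^{-Y_l}
$$
with $X\in W$ and $a_l\in\R$. These coefficients are bounded when $d(e,h)=1$. After dilating, we find a constant $C$ such that every $h\in H$ is the endpoint of a $W$-polygon of length at most $Cd(e,h)$.

Put $K=2C+1$. Points $y,y'$ as in the statement are joined by a translated $W$-polygon of length at most $2Cr/K$, and this path stays in $B(x,r)$.
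\end{proof}

\section{Preservation of a coset foliation}\label{sec_reduction}

Here we prove Theorem~\ref{thm_main} and Corollary~\ref{cor_product}, assuming the results of the next two sections.

\begin{definition}\label{def_preserve}
A mapping $f$ \emph{preserves the coset foliation of $H$} on a set $U$ if, for each $g\in G$, the image $f(U\cap gH)$ lies in a single left coset of $H$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By hypothesis, alternative (b) or (c) of Proposition~\ref{prop_structure} holds. In case (b), take the subspace $W$ given there and $A=\{\mathrm{id}\}$. Then $D_Pf(W)=W$ a.e., and Lemma~\ref{lem_cosets} applies.

In case (c), take $W=W_1$. It commutes with the higher layers because $G$ has step $2$. For each $j$ such that some graded automorphism carries $W_j$ to $W_1$, choose one such automorphism $\Phi_j$, and let $A$ be the set of these. The function $u=\pi\circ f$ satisfies the hypotheses of Theorem~\ref{thm_permutation} on the connected set $B(x,r)$, since $Du=D_Pf|_{V_1}$ and $D_Pf\in\aut(\fg)$ a.e. Hence there is one index $j$ with $D_Pf(W_1)=W_j$ a.e. For this index $\Phi_j$ is defined, and Lemma~\ref{lem_cosets} applies to $\Phi_j\circ f$.

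In both cases $H$ is closed, because $\exp$ is a diffeomorphism. It is nontrivial and proper, because its Lie algebra meets $V_1$ in $W$. The last assertion follows from Theorem~\ref{thm_sobolev}(4).
\end{proof}

\begin{remark}
Definition~\ref{def_preserve} is the property established in \cite{KMX2}, and it makes sense without injectivity. For homeomorphisms that paper also uses the two-sided condition $f(U\cap gH)=f(U)\cap g'H$. When $f$ is quasiconformal, $\Phi\circ f$ satisfies this on a smaller ball about $x$. Indeed, its inverse is quasiconformal, the Pansu differential of the inverse preserves $W$ a.e., and Lemma~\ref{lem_cosets} applies to both mappings. The radius of the smaller ball has to depend on $f$.\footnote{For $G=\H_1\times\R$ the only possible $H$ is the factor $\R$. View $\H_1$ as the space of $1$-jets of functions of a variable $\xi$. For any $a>0$, there is a contact immersion $\phi$ of the closed unit ball of $\H_1$ into a neighborhood of a Legendrian knot in $\H_1$ which identifies exactly those points that differ by a shift of $\xi$ by a multiple of $a$. For large $M$, the mapping $(g,t)\mapsto(\phi(g),t+M\xi(g))$ is a contact embedding of the closed unit ball of $G$. When $a$ is small, it sends two cosets passing close to the center into the same coset.}
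\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor_product}]
Let $W_1,W_2$ be the first layers of the two factors. Their union is the set of $X\in V_1$ with $\dim[X,\fg]\leq1$, so graded automorphisms permute them. By Theorem~\ref{thm_permutation}, applied to $\pi\circ f$, we may assume that $D_Pf$ preserves both subspaces a.e.

By Theorem~\ref{thm_sobolev}(2), the first component $f_1$ of $f$ is then locally constant along a.e.\ integral curve of each $X\in W_2$. So for any bounded continuous $\psi:\H_1\to\R$, the distribution $\psi\circ f_1$ is annihilated by $W_2$, and hence by the Lie algebra of the second factor. As $U_2$ is connected, $f_1$ agrees a.e.\ with a function of $x_1$. The same argument applies to $f_2$.
\end{proof}

\section{The first layer of a nonrigid Carnot group}\label{sec_structure}

We need only a small part of the structure theory in \cite{Xie2,KMX2}. Working in the complexification from the start lets us treat real and complex factors together.

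\begin{proposition}\label{prop_structure}
If $G$ is nonrigid, then at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $G$ is abelian, or is a real or complex Heisenberg group.
\item Some $\aut(\fg)$-invariant subspace $\{0\}\subsetneq W\subsetneq V_1$ commutes with $V_j$ for all $j\geq2$.
\item $G$ has step $2$, and $V_1=W_1\oplus\dots\oplus W_n$ with $n\geq2$. The summands have dimension at least $2$, commute with one another, and are permuted by $\aut(\fg)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The central elements of $V_1$ form an invariant subspace. If it is nonzero, then $G$ is abelian or (b) holds. So we assume that $V_1$, and therefore $V_1^\C$, has no nonzero central element.

Let $R$ be the set of $X\in V_1^\C$ for which $[X,\fg^\C]$ is a complex line. It is nonempty by Theorem~\ref{thm_ow}. If $X\in R$, then $[X,V_1^\C]\neq\{0\}$, because $V_1^\C$ generates $\fg^\C$. The line $[X,\fg^\C]$ therefore lies in $V_2^\C$, and
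$$
[X,V_j^\C]\subset V_2^\C\cap V_{j+1}^\C=\{0\}\qquad\text{for } j\geq2.
$$
The set $R$ is invariant under complex conjugation and under $\aut(\fg)$. Its span is thus $W^\C$ for a nonzero invariant subspace $W\subset V_1$ that commutes with all higher layers. If $W\neq V_1$ we are in case (b). So we assume that $R$ spans $V_1^\C$. Then $G$ has step $2$.

Let $\mathcal L=\{[X,\fg^\C]: X\in R\}$, and for $L\in\mathcal L$ put
$$
F_L=\{X\in V_1^\C:[X,\fg^\C]\subset L\}.
$$
These nonzero subspaces span $V_1^\C$, and $[F_L,F_{L'}]\subset L\cap L'=\{0\}$ for $L\neq L'$. An element of $F_L$ that commutes with $F_L$ is therefore central, hence zero. This has two consequences. First, the bracket $F_L\times F_L\to L$ is a symplectic form, so $\dim_\C F_L\geq2$ and $F_L\oplus L$ is a complex Heisenberg algebra. Second, $F_L$ meets $\sum_{L'\neq L}F_{L'}$ trivially, so $V_1^\C=\bigoplus_LF_L$.

Conjugation sends $F_L$ to $F_{\bar L}$. The distinct spaces $F_L+F_{\bar L}$ are thus the complexifications of subspaces $W_1,\dots,W_n$ of $V_1$. If $n\geq2$, these satisfy (c).

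Suppose $n=1$, so that $\mathcal L=\{L,\bar L\}$ and $V_2^\C=L+\bar L$. If $L=\bar L$, then $\dim V_2=1$ and the bracket on $V_1$ is nondegenerate, so $G$ is a real Heisenberg group. If $L\neq\bar L$, put $\fk=F_L\oplus L$. Then $\fg^\C=\fk\oplus\bar\fk$ and $[\fk,\bar\fk]=\{0\}$. Hence $X\mapsto X+\bar X$ is an isomorphism $\fk\to\fg$ of real graded Lie algebras, and $G$ is a complex Heisenberg group.
\end{proof}

\section{Constancy of the permutation}\label{sec_permutation}

In this section $G$ has step at most $2$, $U\subset G$ is open, $E$ is a Euclidean space, and $v\in W^{1,2}_{\loc}(U;E)$. All test forms are smooth, compactly supported $1$-forms on $E$.

\subsection{Overview}
We will take $v$ to be the $W_j$-component of $u$. Slide a closed $W_i$-polygon in a direction $Z\in W_k$, where $k\neq i$. On the cylinder swept out, $v$ has rank at most one, because $Du$ cannot send both $W_i$ and $W_k$ to $W_j$. By Stokes' theorem, every test form has the same integral over the images of the two ends.

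Now shrink the polygon to size $\eps$. Near a point where $\sigma(i)=j$, its image resembles a linear copy of its projection to $W_i$. Near a point where $\sigma(i)\neq j$, its image has length $o(\eps)$. So the two ends cannot be of different types, provided that some test form detects the projected polygon.

In $\H_1$, closed horizontal curves project to curves of zero signed area, so the primitive of a constant $2$-form detects nothing. A form with small support does, as it can see one lobe of a figure eight and miss the other.

\subsection{The figure eight}

\begin{lemma}\label{lem_eight}
Let $W\subset V_1$ have dimension at least $2$. There is a closed $W$-polygon $c$ such that, for every injective linear map $T:W\to E$, some test form $\beta$ satisfies $\int_{T\bar c}\beta\neq0$.
\end{lemma}

\begin{proof}
Take independent $X,Y\in W$, and let $c$ have the successive edges
$$
X,\ Y,\ -X,\ -Y,\qquad -Y,\ -X,\ Y,\ X.
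$$
By \eqref{eq_commutator} its endpoint is $e^{[X,Y]}e^{[Y,X]}=e$. The curve $T\bar c$ runs once around each of two parallelograms that meet only at the origin. Let $\varphi\geq0$ be a bump function, positive at $TX/2$, whose support misses all edges of $T\bar c$ but the first. Let $\ell$ be a linear function with $\ell(TX)=1$, and take $\beta=\varphi\,d\ell$.
\end{proof}

\subsection{Sliding a loop}

Let $c$ be a polygon. For points $x$ with $xc([0,1])\subset U$, define
$$
\gamma_{x,c}(s)=v(x)+\int_0^sDv(xc(\tau))\,\dot c(\tau)\,d\tau .
$$
By Fubini's theorem and the right invariance of Haar measure, this is an absolutely continuous path in $E$ for a.e.\ $x$. Moreover $\gamma_{x,c}(s)=v(xc(s))$ for a.e.\ $(x,s)$. Indeed, this holds for smooth $v$, and under approximation both sides converge in $L^1_{\loc}$ as functions of $(x,s)$. So for a.e.\ $x$ and every test form $\alpha$,
\begin{equation}\label{eq_line_integral}
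\int_{\gamma_{x,c}}\alpha=\int_0^1\big[\alpha_v(Dv\,\dot c(s))\big](xc(s))\,ds .
\end{equation}
Here $\alpha_v$ denotes $\alpha$ at the point $v$, and the bracket is a function on $U$.

\begin{lemma}\label{lem_slide}
Let $Z\in V_1$ commute with $W\subset V_1$, and assume that at a.e.\ point either $Zv=0$ or $Dv|_W=0$. Let $c$ be a closed $W$-polygon. Let $U'$ be an open set such that the points $xc(s)e^{tZ}$, with $x\in U'$ and $s,t\in[0,1]$, lie in a compact subset of $U$. Then for a.e.\ $x\in U'$,
$$
\int_{\gamma_{x,c}}\alpha=\int_{\gamma_{xe^Z,c}}\alpha\qquad\text{for every test form }\alpha.
$$
\end{lemma}

\begin{proof}
Since $Z$ commutes with $W$, the map
$$
\Psi_x(s,t)=xc(s)e^{tZ}=xe^{tZ}c(s)
$$
has velocity $Z$ in $t$ and velocity $\dot c(s)$ in $s$. Since $c$ is closed, $\Psi_x(0,t)=\Psi_x(1,t)$. Fix $\alpha$. For any smooth $v$, Stokes' theorem on this piecewise smooth cylinder gives
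\begin{equation}\label{eq_stokes}
\int_{\gamma_{xe^Z,c}}\alpha-\int_{\gamma_{x,c}}\alpha
=\int_0^1\!\!\int_0^1\big[d\alpha_v(Zv,Dv\,\dot c(s))\big](\Psi_x(s,t))\,ds\,dt .
\end{equation}

For the given $v$, take smooth $v_m\to v$ in $W^{1,2}_{\loc}$ and a.e. The forms $\alpha$ and $d\alpha$ are bounded and continuous, so for each $X\in W$,
$$
\alpha_{v_m}(Xv_m)\to\alpha_v(Xv),\qquad d\alpha_{v_m}(Zv_m,Xv_m)\to d\alpha_v(Zv,Xv)
$$
in $L^1_{\loc}(U)$. In view of \eqref{eq_line_integral}, each term of \eqref{eq_stokes}, as a function of $x$, is an average of right translates of finitely many such functions. Each term therefore converges in $L^1(U')$, and \eqref{eq_stokes} holds for $v$ at a.e.\ $x\in U'$.

By hypothesis $d\alpha_v(Zv,Xv)=0$ a.e., so the right side of \eqref{eq_stokes} vanishes for a.e.\ $x$. Finally, let $\alpha$ run through a countable family that is dense among test forms in the supremum norm. Both paths have finite length for a.e.\ $x$, so one exceptional null set serves for all $\alpha$.
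\end{proof}

\subsection{Shrinking the loop}

\begin{lemma}\label{lem_invariance}
Let $W\subset V_1$ have dimension at least $2$, and let $Z\in V_1$ commute with $W$. Suppose that $S\subset U$ is a measurable set such that
\begin{itemize}
\item a.e.\ on $S$, the map $Dv|_W$ is injective and $Zv=0$;
\item a.e.\ on $U\setminus S$, we have $Dv|_W=0$.
\end{itemize}
Then the indicator function of $S$ satisfies $Z\chi_S=0$ as a distribution.
\end{lemma}

\begin{proof}
Fix an open set $U'$ with compact closure in $U$. Fix $t\in\R$ so small that $\overline{U'}e^{\tau Z}\subset U$ for $|\tau|\leq|t|$, and put $z=e^{tZ}$. Let $c$ be the polygon of Lemma~\ref{lem_eight}. For small $\eps>0$ and $y\in U'\cup U'z$, consider the rescaled path
$$
\hat\gamma_{y,\eps}=\eps^{-1}\big(\gamma_{y,\delta_\eps c}-v(y)\big).
$$
It starts at $0$ and has velocity $Dv(y\,\delta_\eps c(s))\,\dot c(s)$. Right translation is continuous on $L^1_{\loc}$, so
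$$
\int_{U'\cup U'z}\int_0^1\big|\big(Dv(y\,\delta_\eps c(s))-Dv(y)\big)\dot c(s)\big|\,ds\,dy\longrightarrow0\qquad\text{as }\eps\to0.
$$
Hence there is a sequence $\eps_m\to0$ such that, for a.e.\ $y\in U'\cup U'z$,
\begin{equation}\label{eq_blowup}
\hat\gamma_{y,\eps_m}\to Dv(y)\bar c\quad\text{uniformly, with velocities converging in } L^1.
\end{equation}

For a.e.\ $x\in U'$, \eqref{eq_blowup} holds at both $x$ and $xz$, and the conclusion of Lemma~\ref{lem_slide} holds at $x$ for the vector $tZ$ and all the polygons $\delta_{\eps_m}c$. Fix such an $x$ and a test form $\beta$. Apply that conclusion to the pullback $\alpha$ of $\beta$ under $w\mapsto(w-v(x))/\eps_m$. It says that $\beta$ has the same integral over $\hat\gamma_{x,\eps_m}$ as over a translate of $\hat\gamma_{xz,\eps_m}$. Therefore
$$
\Big|\int_{\hat\gamma_{x,\eps_m}}\beta\,\Big|\leq\|\beta\|_\infty\length(\hat\gamma_{xz,\eps_m}),
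$$
and in the limit
$$
\Big|\int_{Dv(x)\bar c}\beta\,\Big|\leq\|\beta\|_\infty\length\big(Dv(xz)\bar c\big).
$$
If $Dv(x)|_W$ is injective, then Lemma~\ref{lem_eight} provides a $\beta$ for which the left side is positive, and so $Dv(xz)|_W\neq0$. We have shown that, for every small $t$ of either sign,
$$
\chi_S(xe^{tZ})\geq\chi_S(x)\qquad\text{for a.e. } x\in U'.
$$

Consequently, for $0\leq\varphi\in C_c^\infty(U')$, the smooth function
$$
t\longmapsto\int\chi_S(x)\,\varphi(xe^{-tZ})\,dx=\int\chi_S(xe^{tZ})\,\varphi(x)\,dx
$$
has a local minimum at $t=0$. Differentiating gives $\int\chi_S\,Z\varphi=0$. Every test function is a difference of two nonnegative ones, so $Z\chi_S=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_permutation}}

Let $\chi_{ij}$ be the indicator function of the measurable set $S_{ij}=\{x:\sigma_x(i)=j\}$. Fix $j$ and $k$, let $Z\in W_k$, and let $v$ be the $W_j$-component of $u$.

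Consider $i\neq k$. On $S_{ij}$ the map $Dv|_{W_i}$ is injective, and $Zv=0$ because $\sigma_x(k)\neq j$. Off $S_{ij}$ we have $Dv|_{W_i}=0$. Lemma~\ref{lem_invariance} with $W=W_i$ therefore gives
$$
Z\chi_{ij}=0\qquad\text{for all } i\neq k.
$$
Since $\sum_i\chi_{ij}=1$ a.e., we also have $Z\chi_{kj}=0$.

As $j$, $k$ and $Z$ were arbitrary, every $\chi_{ij}$ is annihilated by $V_1$, and hence by the Lie algebra $\fg$ that $V_1$ generates. Because $U$ is connected, each $\chi_{ij}$ is almost everywhere constant. \qed

\end{document}
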